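\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\cO}{{\mathscr O}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\HKR}{{\mathrm{HKR}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
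\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The HKR isomorphism with coefficients]{The
Hochschild-Kostant-Rosenberg isomorphism with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
C\u ald\u araru proved that the HKR isomorphism identifies the
Hochschild Chern character with the classical one, and conjectured
that a twist by the square root of the Todd class makes it
multiplicative.  This conjecture is now a theorem.  We extend both
statements to Hochschild theory with coefficients, and we determine
how far the extension goes:
\begin{enumerate}
\item[--] for line bundles $L$, $M$, the twist by
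$(\td_X\ch(M))^{-1/2}$ turns the Yoneda product on the groups
$\Ext^*(\Delta_*L,\Delta_*M)$ into the wedge product;
\item[--] this computes the product on the whole Hochschild-Serre
algebra, and the same isomorphism takes twisted Chern characters to
Mukai vectors; and
\item[--] for arbitrary coefficients we give a corrected product
formula, and we settle C\u ald\u araru's remaining, sheaf-level
conjecture by a necessary and sufficient condition.  Among compact
surfaces it fails exactly for K3 surfaces.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $X$ be a smooth compact space, with diagonal
$\Delta:X\ra X\times X$ and canonical bundle $\omega$.  The
Hochschild-Kostant-Rosenberg (HKR) theorem gives isomorphisms
$I^\HKR$ from $HH^*(X)$ to $HT^*(X)=\bigoplus H^p(X,\bigwedge^qT_X)$,
and $I_\HKR$ from $HH_*(X)$ to $\bigoplus H^p(X,\Omega_X^q)$.  Put
\[ I^K=\td_X^{-1/2}\ip I^\HKR,\qquad I_K=\td_X^{1/2}\wedge I_\HKR. \]
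The paper~\cite{Cal} makes three assertions about these maps:
\begin{itemize}
\item[--] a theorem~\cite[Theorem 4.5]{Cal}, which says that $I_K$
takes the Hochschild Chern character of a complex to its Mukai vector;
\item[--] a main conjecture~\cite[Conjecture 5.2]{Cal}, that $I^K$ and
$I_K$ preserve the ring structure, the module structure and the Mukai
pairing;
\item[--] a sheaf-level conjecture~\cite[Conjecture 5.3]{Cal}, that
after the same twist $HH^*(X)$ acts by contraction on the complex
$\Delta^*\cO_\Delta\cong\bigoplus\Omega_X^q[q]$, in the derived
category of coherent sheaves.
\end{itemize}
The main conjecture has been proved.  The ring statement, announced by
Kontsevich~\cite{Kon}, is due to Calaque and Van den Bergh~\cite{CV}.
The module statement is due to Calaque, Rossi and Van den
Bergh~\cite{CRV}, and the statement on pairings, with adjusted signs,
to Markarian~\cite{Mar} and Ramadoss~\cite{RamRR}.  There are versions
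for Lie algebroids~\cite{CRV} and for dg manifolds~\cite{LSX}.  We
know of no earlier work that decides the sheaf-level conjecture.

\subsection{}
These results concern morphisms between just three sheaves on
$X\times X$, namely $\Delta_*\omega^{-1}$, $\cO_\Delta$ and
$\Delta_*\omega$.  Other coefficients occur naturally.  Orlov~\cite{Orl}
showed that the bigraded algebra
\[ HS(X)=\bigoplus_{m,i}\Ext^i_{X\times X}(\cO_\Delta,\Delta_*\omega^m), \]
now called the {\em Hochschild-Serre algebra}, is a derived invariant.
It contains Hochschild cohomology, Hochschild homology and the
canonical ring.  It has been used to compute the Hochschild cohomology
of Hilbert schemes~\cite{BFK}, and its categorical version to prove
Torelli theorems~\cite{LZ}.  The HKR theorem describes $HS(X)$
additively, but to our knowledge its product has not been determined
in general.  Our main result computes the product for all line bundles
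at once.

\vspace{2mm}
\noindent
{\bf Theorem~\ref{thm:main}} (for line bundles){\bf .}
{\em For line bundles $L$, $M$ on $X$, let
\[ J_{L,M}:\Ext^*_{X\times X}(\Delta_*L,\Delta_*M)
\stackrel{\sim}{\longrightarrow}
\bigoplus_{p,q}H^p\bigl(X,{\textstyle\bigwedge^q}T_X\otimes M\otimes L^{-1}\bigr) \]
be the HKR isomorphism followed by contraction with
$(\td_X\ch(M))^{-1/2}$.  Then
\[ J_{L,N}(g\circ f)=J_{M,N}(g)\wedge J_{L,M}(f) \]
for all $f\in\Ext^*(\Delta_*L,\Delta_*M)$ and
$g\in\Ext^*(\Delta_*M,\Delta_*N)$.}
\vspace{2mm}

Compactness is not needed here.  The theorem also applies to all
complexes whose Atiyah class commutes with itself
(Definition~\ref{def:abelian}).

\subsection{}
For powers of the canonical bundle we obtain the following.

\vspace{2mm}
\noindent
{\bf Theorem~\ref{thm:serre}.}
{\em The map $I^K$ carries the product of $HS(X)$ to the wedge product
of $\bigoplus H^p(X,\bigwedge^qT_X\otimes\omega^m)$, except when both
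factors have weight $m=1$.  In that case the second factor must first
be contracted with $\sqrt{\ch(\omega)}$.}
\vspace{2mm}

It follows that the algebra
$\bigoplus H^p(X,\bigwedge^qT_X\otimes\omega^m)$, with its plain wedge
product, is a derived invariant (Corollary~\ref{cor:derived}).  The
exceptional factor is the one that appears in the formula for the
Mukai pairing in~\cite{Cal}.

The Chern character theorem extends along with the product.  A twisted
endomorphism $\phi:E\ra E\otimes M$ has a Chern character in
$\Hom(\Delta_!\cO_X,\Delta_*M)$.  We prove in Theorem~\ref{thm:chern}
that the multiplicative isomorphism $J$ takes it to the Mukai vector
$\td_X^{1/2}\wedge\tr_E(\exp(\at_E)\phi)$.

\subsection{}
One would like to allow arbitrary coefficients.
Theorem~\ref{thm:general} gives a product formula in that generality,
with a correction that involves only the Atiyah classes of the
coefficients.  The sheaf-level conjecture amounts to saying that no
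correction is needed when one of the two factors lies in $HH^*(X)$.
We determine exactly when this is so.

\vspace{2mm}
\noindent
{\bf Theorem~\ref{thm:criterion}.}
{\em The sheaf-level conjecture holds for a class
$u\in H^p(X,\bigwedge^qT_X)$ if and only if
\[ \at(T_X)^{2m}\cdot u=0\quad\text{in }
H^{p+2m}\bigl(X,\Omega_X^{2m}\otimes{\textstyle\bigwedge^q}T_X\bigr)
\quad\text{for all }m\geq1, \]
where endomorphisms of $T_X$ act on $\bigwedge^qT_X$ as derivations.}
\vspace{2mm}

The conjecture therefore holds for curves, and for all compact
surfaces except K3 surfaces.  For a compact K\"ahler manifold with
trivial canonical bundle it holds only if the manifold is covered by a
torus (Corollary~\ref{cor:examples}).  In these counterexamples no
other isomorphism $\Delta^*\cO_\Delta\cong\bigoplus\Omega_X^q[q]$
repairs it (Proposition~\ref{prop:norepair}).  Moreover,
Theorem~\ref{thm:main} does not extend to all vector bundles.

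\subsection{}
Our proofs use no formality theorem.  They rest on the dictionary of
Kapranov~\cite{Kap}, Markarian~\cite{Mar}, Ramadoss~\cite{RamBig} and
Roberts and Willerton~\cite{RW}, in which $T_X[-1]$ is a Lie algebra
and HKR is the Poincar\'e-Birkhoff-Witt map.  We apply to this Lie
algebra the deformation argument of Kashiwara and Vergne~\cite{KV},
whose equations were solved in~\cite{AM} and~\cite{AT}.  The idea of
proving Duflo's theorem in a tensor category goes back to
Kontsevich~\cite{Kon}, and its cohomological form was deduced from the
Kashiwara-Vergne equations in~\cite{AM}.

Our results have antecedents for ordinary Lie algebras.
Duflo's theorem~\cite{Duf} covers semi-invariants, and
Rouvi\`ere~\cite{Rou} developed the Kashiwara-Vergne method for line
bundles on symmetric spaces.  The failure of the sheaf-level
conjecture parallels the theorem of Cahen, Gutt and
Rawnsley~\cite{CGR} that the dual of a semisimple Lie algebra has no
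differential tangential star product.

\subsection{}
Section~\ref{sec:prel} sets up the Lie-theoretic language, and
Section~\ref{sec:product} proves the product formulas.  They are
applied to the Hochschild-Serre algebra and to the Chern character in
Section~\ref{sec:serre}.  Section~\ref{sec:conj} treats the
sheaf-level conjecture.

\vspace{1.5mm}
\noindent
\textbf{Conventions.}  From now on $X$ is a smooth variety over an
algebraically closed field $k$ of characteristic zero, or a complex
manifold with $k=\C$.  It is connected, of dimension $n$, and compact
(or proper) only where we say so.  We write $\D(X)$ for the bounded
coherent derived category, and all functors are derived.  Cohomological
degrees are absorbed into the objects: a class of degree $i$ with
coefficients in $E$ is a class of degree $0$ with coefficients in
$E[i]$.  All signs then come from the symmetry of the tensor product.
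Statements from~\cite{Cal} are numbered as in its arXiv version of
August 2003.

\section{Preliminaries}
\label{sec:prel}

In this section we express the Yoneda product through the
Campbell-Hausdorff series, and we put the Kashiwara-Vergne equations
in the form we need.  These results are known.  We include short
proofs in order to fix the signs.

\subsection{}
The category $\D(X)$ is symmetric monoidal, and all its objects have
duals.  Put
\[ V=\Omega_X^1[1],\qquad \fg=V^\vee=T_X[-1],\qquad
A=\Sym V=\bigoplus_q\Omega_X^q[q],\qquad B=A\otimes A. \]
For a commutative algebra $C$ in $\D(X)$, let
$\End_C(E)=\Hom(E,E\otimes C)$, which is an associative algebra, and
let $\fg(C)=\Hom(V,C)=\Hom(\cO_X,\fg\otimes C)$.  Since $A$ is the free
commutative algebra on $V$, an element $P\in\fg(C)$ extends uniquely to
an algebra map $P^*:A\ra C$.  Likewise, a derivation out of $A$ or $B$
is determined by its values on generators.  We write $x\in\fg(A)$ for
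the inclusion of $V$, and $x,y\in\fg(B)$ for the inclusions into the
two factors.  We think of $A$ and $B$ as the functions on $\fg$ and on
$\fg\times\fg$.  Products of more than $2n$ generators vanish, so all
power series below become finite sums.

We shall sometimes use index notation, with a basis $e_i$ of $\fg$ and
coordinates $x^i$, $y^i$.  A repeated index stands for an evaluation or
coevaluation map, so that each such formula is an identity between
morphisms in $\D(X)$.  Traces are categorical traces.  For instance,
$\tr_\fg=-\tr_{T_X}$.

Polyvector fields with coefficients in $E$ are the elements of
$HT(X,E)=\Hom(A,E)$, and their wedge product is
\[ u\wedge v=(u\otimes v)\circ(x+y)^*. \]
The algebra $\End_C(E)$ acts on $\Hom(C,E)$ by contraction.  In index
notation, if $R=R^\sigma T_\sigma$ with coefficients $R^\sigma$ in $C$
and $T_\sigma$ in $E\otimes E^\vee$, then
\[ (R\ip w)(f)=T_\sigma\, w(R^\sigma f). \]
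For $C=A$ and scalar $R$ this is the contraction of a polyvector field
with a form.

\subsection{}
The Atiyah class $\at_E:E\ra E\otimes V$ is natural in $E$, satisfies
the Leibniz rule for tensor products, and commutes with pull-back.  We
normalize it by $\ch(E)=\tr_E\exp(\at_E)$.  For $P\in\fg(C)$ put
\[ \rho_E(P)=(1\otimes P)\circ\at_E\in\End_C(E),\qquad
[P,Q]=\rho_\fg(P)Q. \]
Naturality applied to the morphism $\at_E$ itself, together with the
Leibniz rule, gives
\[ [\rho_E(P),\rho_E(Q)]=\rho_E([P,Q]). \]
The bracket is antisymmetric, by the symmetry of the Atiyah class of
$T_X$.  Thus $\fg(C)$ is a Lie algebra and $\rho_E$ is a representation
of it~\cite{Kap,RW}.

Let $U=k\langle x,y\rangle$, and let $\fl\subset U$ be the free Lie
algebra.  Elements of $\fl$ define elements of $\fg(B)$, and $\rho_E$
extends to a homomorphism $U\ra\End_B(E)$.  The same holds for the
completions of $\fl$ and $U$.  We write $\Psi\cdot W$ for the adjoint
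action of $\Psi\in U$ on $W\in\fl$.  The partial derivative
$\partial_yW\in U$ is defined by
\[ W(x,y+\varepsilon e)=W+\varepsilon\,(\partial_yW)\cdot e
\pmod{\varepsilon^2}, \]
and $\partial_xW$ is defined similarly.  We write $\tr\Psi$ for the
class of $\Psi$ in $U/[U,U]$.  We use the same symbol for
$\tr_\fg\rho_\fg(\Psi)\in\Hom(\cO_X,B)$, and for multiplication by this
element.

For Lie series $P$, $Q$, let $\xi_{P,Q}$ be the derivation of $U$, or of
$B$, with $x\mapsto[x,P]$ and $y\mapsto[y,Q]$, and put
\[ \dv(P,Q)=\tr(x\,\partial_xP+y\,\partial_yQ). \]
Finally, set
\[ z=\log(e^xe^y),\qquad h(s)=\frac12\log\frac{1-e^{-s}}{s},\qquad
\lambda=\tr\bigl(h(x)+h(y)-h(z)\bigr). \]
Since $\tr_\fg=-\tr_{T_X}$, we have
\[ \exp\tr h(x)=\td_X^{1/2},\qquad \tr x=c_1(\omega)=:\kappa. \]

\subsection{}
Let $\pi:X\times X\ra X$ be the second projection.  We always identify
$\Delta_*E$ with $\cO_\Delta\otimes\pi^*E$.  Let
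$\alpha:\cO_\Delta\ra\Delta_*V$ be the universal Atiyah class.
By~\cite[Proposition 4.4]{Cal}, the HKR isomorphism
$I:\Delta^*\cO_\Delta\ra A$ is adjoint to
$\exp(\alpha):\cO_\Delta\ra\Delta_*A$; see~\cite{BF} for complex
spaces.  Hence each $f:\Delta_*E\ra\Delta_*F$ can be written uniquely as
\[ f=\Delta_*f^\flat\circ(\exp(\alpha)\otimes\pi^*E),\qquad
f^\flat:A\otimes E\ra F. \]
The map $f\mapsto f^\flat$ is $I^\HKR$ with coefficients.  We put
$I^K(f)=\td_X^{-1/2}\ip f^\flat$.

Write $HH(X,E)=\Hom(\cO_\Delta,\Delta_*E)$.  The product of
$\mu\in HH(X,E)$ and $\nu\in HH(X,F)$ is
$\mu\cdot\nu=(\mu\otimes\pi^*F)\circ\nu\in HH(X,E\otimes F)$.

\begin{proposition}
\label{prop:bch}
For $f:\Delta_*E\ra\Delta_*F$ and $g:\Delta_*F\ra\Delta_*G$ we have
\[ (g\circ f)^\flat=g^\flat\circ(1_A\otimes f^\flat)\circ(z^*\otimes1_E). \]
In particular,
\begin{equation}
\label{eq:bch}
I^K(\mu\cdot\nu)=(I^K\mu\otimes I^K\nu)\circ e^{\lambda}\circ z^*.
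\end{equation}
\end{proposition}

\begin{proof}
The universal Atiyah class of $X\times X$ is the sum of those of its
factors.  So the component along $\pi^*V$ of the Atiyah class of a
kernel is its convolution with $\alpha$.  For the kernel $\cO_\Delta$
this component is $\alpha$ itself.  The bracket on $T_{X\times X}[-1]$
is the direct sum of the brackets pulled back from the two factors.
Therefore $\rho(P)=(1\otimes\pi^*P)\circ\alpha$ is a representation of
$\fg(B)$ in $\End_{\pi^*B}(\cO_\Delta)$, and
\[ (\exp(\alpha)\otimes\pi^*A)\circ\exp(\alpha)
=e^{\rho(x)}e^{\rho(y)}=e^{\rho(z)}=\Delta_*(z^*)\circ\exp(\alpha). \]
This gives the first formula.  The second follows, because
\[ e^\lambda=\td_X^{1/2}(x)\,\td_X^{1/2}(y)\,\td_X^{-1/2}(z). \qedhere \]
\end{proof}

\subsection{}
The main external input is the following.

\begin{theorem}[Alekseev-Meinrenken~\cite{AM},
Alekseev-Torossian~\cite{AT}]
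\label{thm:kv}
There are Lie series $P$, $Q$ with rational coefficients such that
\begin{align}
\label{eq:kv1}
x+y-\log(e^ye^x)&=(1-e^{-\ad x})P+(e^{\ad y}-1)Q,\\
\label{eq:kv2}
\dv(P,Q)&=\frac12\tr\Bigl(\frac{x}{e^x-1}+\frac{y}{e^y-1}
-\frac{z}{e^z-1}-1\Bigr),
\end{align}
the second equation holding in the completion of $U/[U,U]$.
\end{theorem}

Fix such a pair.  The terms of degree one in~\eqref{eq:kv2} and of
degree two in~\eqref{eq:kv1} show that
\begin{equation}
\label{eq:linear}
P=ay+\cdots,\qquad Q=bx+\cdots,\qquad a-b=\tfrac12.
\end{equation}
Put $Z_t=t^{-1}z(tx,ty)$, and define $P_t$, $Q_t$ in the same way.  Let
$\lambda_t=\lambda(tx,ty)$ and $\xi_t=\xi_{P_t,Q_t}$.

\begin{lemma}[\cite{KV}]
\label{lem:flow}
We have $\partial_tZ_t=\xi_tZ_t$ and
$\partial_t\lambda_t=\xi_t\lambda_t+\dv(P_t,Q_t)$.
\end{lemma}

\begin{proof}
Let $\delta$ be the Euler derivation minus $\xi_{P,Q}$.  By rescaling,
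it suffices to show that $\delta z=z$ and $\delta\lambda=\dv(P,Q)$.  We
have
\[ \xi_{P,Q}(e^xe^y)=[e^x,P]e^y+e^x[e^y,Q]
=e^x\bigl((1-e^{-\ad x})P+(e^{\ad y}-1)Q\bigr)e^y. \]
By~\eqref{eq:kv1}, $\delta(e^z)=e^x\log(e^ye^x)e^y=ze^z$, so
$\delta z=z$.  The derivation $\xi_{P,Q}$ kills $\tr h(x)$ and
$\tr h(y)$, whence
\[ \delta\lambda=\tr\bigl(xh'(x)+yh'(y)-zh'(z)\bigr). \]
This is the right side of~\eqref{eq:kv2}, as $2sh'(s)=s/(e^s-1)-1$.
\end{proof}

\section{The Yoneda product with coefficients}
\label{sec:product}

In this section we deform the product~\eqref{eq:bch} into the wedge
product.  With trivial coefficients the deformation is constant.  In
general it is governed by the action of $\fg$ on the coefficients,
which we keep track of.

\subsection{}
The object $\fg\otimes V$ of endomorphisms of $\fg$ acts on $A$ by
derivations: a matrix $\psi$ acts by
$L_\psi=\psi^i_jy^j\,\partial/\partial y^i$.  Here we regard $A$ as the
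second factor of $B$.  For $\Psi\in U$, let $\cL_\Psi:B\ra B$ be the
operator which first multiplies by the matrix coefficients of
$\rho_\fg(\Psi)$ and then applies this action:
\[ \cL_\Psi f=y^j\frac{\partial}{\partial y^i}(\Psi^i_jf). \]
For a Lie series $W$ let $\zeta_W$ be the derivation $x\mapsto0$,
$y\mapsto W$.  The matrix $\partial W^i/\partial y^j$ is
$\rho_\fg(\partial_yW)$, so the Leibniz rule gives
\begin{equation}
\label{eq:L}
\cL_\Psi=\zeta_W+\tr(\partial_yW-\Psi),\qquad W=\Psi\cdot y.
\end{equation}

\begin{lemma}
\label{lem:parts}
Let $u\in HT(X,E)$, $v\in HT(X,F)$ and $w=u\otimes v$.  For any Lie
series $P$, $Q$ and any $R\in\End_B(E\otimes F)$,
\[ (R\ip w)\circ\bigl(\xi_{P,Q}+\dv(P,Q)\bigr)
=\bigl(R\,(\rho_E(P)\otimes1+1\otimes\rho_F(Q))-\xi_{P,Q}R\bigr)\ip w. \]
\end{lemma}

\begin{proof}
The Atiyah class of $A$ is induced from that of $V$, so $e_i\in\fg$
acts on $A$ by $L_{-\ad e_i}$.  Naturality of the Atiyah class, applied
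to $v$, says that $v\circ L_{-\ad e_i}=\rho_F(e_i)\circ v$.  Tensor
with $u$, precompose with multiplication by $Q^i$, and contract the
index.  The result is
\[ w\circ\cL_{-Q}=(1\otimes\rho_F(Q))\ip w. \]
For $\Psi=-Q$ we have $W=[y,Q]$ and $\partial_yW=y\,\partial_yQ-Q$.
Thus $\cL_{-Q}=\xi_{0,Q}+\dv(0,Q)$ by~\eqref{eq:L}.  Adding the
corresponding identity for $u$ and $P$ proves the lemma for $R=1$.  For
general $R=R^\sigma T_\sigma$, apply this case to $R^\sigma f$ and use
that $\xi_{P,Q}$ is a derivation.
\end{proof}

Taking $(P,Q)=(x,0)$, for which $\xi_{P,Q}=0$ and $\dv(P,Q)=\kappa$, we
find
\begin{equation}
\label{eq:modular}
\rho_E(x)\ip u=\kappa\ip u\qquad\text{for all }u\in HT(X,E).
\end{equation}

\subsection{}
We can now prove the general product formula.

\begin{theorem}
\label{thm:general}
There are series $\beta,\gamma\in\Q\langle\langle x,y\rangle\rangle$,
independent of $X$, with the following property.  For all
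$E,F\in\D(X)$, $\mu\in HH(X,E)$ and $\nu\in HH(X,F)$,
\[ I^K(\mu\cdot\nu)=\Bigl(\bigl(\rho_E(\beta)\otimes\rho_F(\gamma)\bigr)
\ip(I^K\mu\otimes I^K\nu)\Bigr)\circ(x+y)^*. \]
Modulo the ideal generated by $[x,y]$, we have $\beta=e^{ay}$ and
$\gamma=e^{bx}$.
\end{theorem}

\begin{proof}
Define $\beta_t$, $\gamma_t$ by
\[ \partial_t\beta_t=\xi_t\beta_t-\beta_tP_t,\qquad
\partial_t\gamma_t=\xi_t\gamma_t-\gamma_tQ_t,\qquad\beta_1=\gamma_1=1. \]
The operators on the right raise the degree.  Hence there is a unique
solution, found degree by degree, with coefficients in $\Q[t]$.  Set
$\beta=\beta_0$ and $\gamma=\gamma_0$.  Modulo $[x,y]$ the equations
become $\partial_t\beta_t=-ay\beta_t$ and
$\partial_t\gamma_t=-bx\gamma_t$, by~\eqref{eq:linear}.  This proves
the last assertion.

Let $w=I^K\mu\otimes I^K\nu$ and
$R_t=\rho_E(\beta_t)\otimes\rho_F(\gamma_t)$, and consider
\[ c_t=(R_t\ip w)\circ e^{\lambda_t}\circ Z_t^*:A\ra E\otimes F, \]
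which is a polynomial in $t$.  The maps $\partial_tZ_t^*$ and
$\xi_t\circ Z_t^*$ are derivations along $Z_t^*$.  They agree on $V$ by
Lemma~\ref{lem:flow}, so they are equal.  The second identity of that
lemma now gives
\[ \partial_t(e^{\lambda_t}Z_t^*)
=\bigl(\xi_t+\dv(P_t,Q_t)\bigr)\circ e^{\lambda_t}Z_t^*. \]
By Lemma~\ref{lem:parts},
$\partial_tc_t=(R'_t\ip w)\circ e^{\lambda_t}Z_t^*$, where
\[ R'_t=\partial_tR_t
+R_t\bigl(\rho_E(P_t)\otimes1+1\otimes\rho_F(Q_t)\bigr)-\xi_tR_t. \]
The equations for $\beta_t$ and $\gamma_t$ give $R'_t=0$.  So
$c_1=c_0$, and by~\eqref{eq:bch} this is the desired formula.
\end{proof}

\subsection{}
For a large class of coefficients the correction can be made explicit,
and then absorbed into the isomorphism.

\begin{definition}
\label{def:abelian}
An object $E\in\D(X)$ is {\em abelian} if $\rho_E([x,y])=0$.
Equivalently, the square of its Atiyah class in
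$\Ext^2(E,E\otimes\Omega_X^1\otimes\Omega_X^1)$ has no component along
$\Sym^2\Omega_X^1$.
\end{definition}

Line bundles are abelian, and so is any bundle with scalar Atiyah
class.  Structure sheaves of points are abelian, because $\at(T_X)$
vanishes locally.  On a curve every object is abelian, for dimension
reasons.  The class of abelian objects is closed under shifts, direct
sums, duals and tensor products.

\begin{corollary}
\label{cor:abelian}
If $E$ and $F$ are abelian, then with $w=I^K\mu\otimes I^K\nu$,
\[ I^K(\mu\cdot\nu)=\bigl(e^{\rho_E(y)/2}\ip w\bigr)\circ(x+y)^*
=\bigl(e^{-\rho_F(x)/2}\ip w\bigr)\circ(x+y)^*. \]
\end{corollary}

\begin{proof}
The operators $\rho_E(y)$ and $\rho_F(x)$ on $E\otimes F$ commute, and
the correction in Theorem~\ref{thm:general} is
$\exp(a\rho_E(y)+b\rho_F(x))$.  Apply Lemma~\ref{lem:parts} to the pair
$(y,x)$.  Its divergence is zero.  The derivation $\xi_{y,x}$ kills
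$x+y$, and it kills every polynomial $R$ in $\rho_E(y)$ and $\rho_F(x)$
because $E$ and $F$ are abelian.  Therefore
\[ \bigl(R\,(\rho_E(y)+\rho_F(x))\ip w\bigr)\circ(x+y)^*=0 \]
for all such $R$.  So we may add the same constant to $a$ and $b$.  As
$a-b=\frac12$, we can reach both $(\frac12,0)$ and $(0,-\frac12)$.
\end{proof}

For $E,F\in\D(X)$ define an isomorphism
\[ J_{E,F}:\Hom(\Delta_*E,\Delta_*F)\ra\Hom(A\otimes E,F),\qquad
J_{E,F}(f)=e^{-\rho_F(x)/2}\ip I^K(f). \]
Its target is $\bigoplus_q\Ext^{-q}(E,\bigwedge^qT_X\otimes F)$.  These
spaces have the product which combines composition with the wedge
product of polyvector fields,
\[ u\wedge v=u\circ(1_A\otimes v)\circ((x+y)^*\otimes1). \]
If $F$ is a line bundle then $e^{\rho_F(x)}=\ch(F)$, and $J_{E,F}$ is
the map described in the introduction.

\begin{theorem}
\label{thm:main}
Let $E$, $F$, $G$ be abelian objects of $\D(X)$, for example shifts of
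line bundles.  For all $f:\Delta_*E\ra\Delta_*F$ and
$g:\Delta_*F\ra\Delta_*G$,
\[ J_{E,G}(g\circ f)=J_{F,G}(g)\wedge J_{E,F}(f). \]
\end{theorem}

\begin{proof}
View $g$ as a class $\mu\in HH(X,G\otimes F^\vee)$ and $f$ as a class
$\nu\in HH(X,F\otimes E^\vee)$.  Then $g\circ f$ is obtained from
$\mu\cdot\nu$ by applying $\ev:F^\vee\otimes F\ra\cO_X$ to the
coefficients.  We have $\rho_{G\otimes F^\vee}=\rho_G+\rho_{F^\vee}$
and $\ev\circ(\rho_{F^\vee}+\rho_F)=0$.  With
$w=I^K\mu\otimes I^K\nu$, Corollary~\ref{cor:abelian} therefore gives
\[ I^K(g\circ f)=\ev\circ\bigl(e^{\rho_G(y)/2}e^{-\rho_F(y)/2}\ip w\bigr)
\circ(x+y)^*, \]
where $\rho_F$ acts on the coefficients of $\nu$.  Contracting the left
side with $e^{-\rho_G(x)/2}$ amounts to inserting $e^{-\rho_G(x+y)/2}$
on the right.  As $G$ is abelian, we get
\[ J_{E,G}(g\circ f)
=\ev\circ\bigl(e^{-\rho_G(x)/2}e^{-\rho_F(y)/2}\ip w\bigr)\circ(x+y)^*, \]
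which is $J_{F,G}(g)\wedge J_{E,F}(f)$.
\end{proof}

\section{The Hochschild-Serre algebra and the Chern character}
\label{sec:serre}

In this section we specialize to powers of the canonical bundle, and
then show that the isomorphism $J$ computes Chern characters.

\subsection{}
Let
\[ HT_\omega(X)=\bigoplus_{m,p,q}
H^p\bigl(X,{\textstyle\bigwedge^q}T_X\otimes\omega^m\bigr), \]
bigraded by the {\em weight} $m$ and the {\em degree} $p+q$.  Then
$I^K:HS(X)\ra HT_\omega(X)$ is an isomorphism of bigraded vector
spaces.

\begin{theorem}
\label{thm:serre}
Let $\mu,\nu\in HS(X)$ have weights $m$, $m'$, and put $u=I^K\mu$,
$v=I^K\nu$.  Then
\[ I^K(\mu\cdot\nu)=\begin{cases}
u\wedge v&\text{if }(m,m')\neq(1,1),\\
u\wedge\bigl(\sqrt{\ch(\omega)}\ip v\bigr)&\text{if }(m,m')=(1,1).
\end{cases} \]
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:abelian},
\[ I^K(\mu\cdot\nu)=u\wedge(e^{m\kappa/2}\ip v)
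=(e^{-m'\kappa/2}\ip u)\wedge v. \]
By~\eqref{eq:modular}, $(m-1)\kappa\ip u=0$ and $(m'-1)\kappa\ip v=0$.
Use the second expression if $m\neq1$, and the first otherwise.
\end{proof}

\begin{corollary}
\label{cor:derived}
Let $X$ and $Y$ be smooth projective varieties.
\begin{enumerate}
\item The algebra $HS(X)$ is graded commutative with respect to the
degree if and only if $c_1(X)=0$ in $H^1(X,\Omega_X^1)$.
\item If $\D(X)$ and $\D(Y)$ are equivalent, then $HT_\omega(X)$ and
$HT_\omega(Y)$, with their wedge products, are isomorphic bigraded
algebras.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\star$ be the product on $HT_\omega(X)$ transported from $HS(X)$.
Let $\sigma$ be contraction with $e^{\kappa/2}$ on the part of weight
one.  For $u$, $v$ of weight one, the two expressions in the previous
proof give
\[ v\star u=(\sigma^{-1}v)\wedge u=(-1)^{|u||v|}\,u\star\sigma^{-2}v. \]
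The product $\star$ on weight one is non-degenerate, by Serre duality.
So $\star$ determines $\sigma^2$, and it is graded commutative if and
only if $\sigma^2=1$.  Applying $\sigma^2$ to the generator of
$H^0(X,\bigwedge^nT_X\otimes\omega)$ shows that this is equivalent to
$\kappa=0$.  This proves (1).

By~\cite[Theorem 2.1.8]{Orl}, an equivalence induces an isomorphism of
bigraded algebras $HS(X)\cong HS(Y)$.  By what we have just seen, it
commutes with $\sigma^2$.  It then commutes with $\sigma$, the unique
unipotent square root of $\sigma^2$.  Hence it preserves
$u\wedge v=u\star\sigma^{-1}v$ in weights $(1,1)$.  In all other
weights $\wedge$ and $\star$ agree.
\end{proof}

\subsection{}
Assume that $X$ is compact, and let $S=\omega[n]$, the top summand of
$A$.  Recall that $\Delta_!\cO_X=\Delta_*S^{-1}$.  For $M\in\D(X)$, a
Hochschild homology class with coefficients in $M$ is a morphism
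$\nu:\Delta_*S^{-1}\ra\Delta_*M$.  The adjunction between $\Delta_!$
and $\Delta^*$ turns it into $I_\HKR(\nu):\cO_X\ra A\otimes M$.  As in
the proof of~\cite[Theorem 4.5]{Cal}, this class is characterized by
the equality of Serre traces
\begin{equation}
\label{eq:adj}
\Tr_{X\times X}(\mu\circ\nu)=\Tr_X(\mu^\flat\circ I_\HKR(\nu))
\qquad\text{for all }\mu:\Delta_*M\ra\Delta_*S.
\end{equation}
Put $I_K=\td_X^{1/2}\wedge I_\HKR$.

Each such $\mu$ induces a natural transformation
$\mu_E:E\otimes M\ra E\otimes S$.  For $\phi:E\ra E\otimes M$ we define
the {\em twisted Chern character}
$\ch(E,\phi):\Delta_*S^{-1}\ra\Delta_*M$ by
\[ \Tr_{X\times X}(\mu\circ\ch(E,\phi))=\Tr_X(\mu_E\circ\phi)
\qquad\text{for all }\mu. \]
For $M=\cO_X$ and $\phi=\id$ this is the Chern character
of~\cite{Cal}.

To compare $I_K$ with $J$ we need to identify polyvector fields with
forms.  For $v:A\otimes S^{-1}\ra M$, let
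\[ \hat v=(1_A\otimes v)\circ\bigl((x+y)^*|_S\otimes1_{S^{-1}}\bigr):
\cO_X\ra A\otimes M. \]
This is the usual isomorphism
$\bigwedge^qT_X\otimes\omega\cong\Omega_X^{n-q}$.  Next, for dimension
reasons a morphism $A\otimes S^{-1}\ra S$ is determined by its
restriction to $S\otimes S^{-1}=\cO_X$.  So
$\Hom(\Delta_*S^{-1},\Delta_*S)$ is one-dimensional, and on this space
\begin{equation}
\label{eq:eps}
\Tr_{X\times X}(f)=\epsilon\,\Tr_X\bigl(J_{S^{-1},S}(f)|_{\cO_X}\bigr)
\end{equation}
for a constant $\epsilon\neq0$, which records the normalization of the
two traces.  Define
\[ \theta(v)=\epsilon\,\hat v\big/\sqrt{\ch(\omega)}. \]

\begin{theorem}
\label{thm:chern}
Let $X$ be compact and let $M$ be abelian.  Then
$\theta\circ J_{S^{-1},M}=I_K$.  For every $E\in\D(X)$ and every
$\phi:E\ra E\otimes M$,
\[ \theta\bigl(J_{S^{-1},M}(\ch(E,\phi))\bigr)
=\td_X^{1/2}\wedge\tr_E\bigl((\exp(\at_E)\otimes1_M)\circ\phi\bigr). \]
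\end{theorem}

\begin{proof}
Take $\mu$ and $\nu$ as in~\eqref{eq:adj}.  Put $v=J_{S^{-1},M}(\nu)$
and
\[ u=J_{M,S}(\mu)=(\td_X\ch(\omega))^{-1/2}\ip\mu^\flat. \]
The restriction of $u\wedge v$ to $S\otimes S^{-1}$ is $u\circ\hat v$.
By~\eqref{eq:adj},~\eqref{eq:eps} and Theorem~\ref{thm:main},
\[ \Tr_X(\mu^\flat\circ I_\HKR(\nu))=\epsilon\Tr_X(u\circ\hat v)
=\Tr_X\bigl(\mu^\flat\circ(\td_X^{-1/2}\wedge\theta(v))\bigr). \]
Since $\mu^\flat$ is arbitrary, Serre duality gives
$I_K(\nu)=\theta(v)$.

For the second assertion we follow C\u ald\u araru's argument.  The
natural transformation attached to $\exp(\alpha)$ is $\exp(\at_E)$, so
$\mu_E=(1_E\otimes\mu^\flat)\circ(\exp(\at_E)\otimes1_M)$.  Therefore
\[ \Tr_X(\mu_E\circ\phi)=\Tr_X\Bigl(\mu^\flat\circ
\tr_E\bigl((\exp(\at_E)\otimes1_M)\circ\phi\bigr)\Bigr). \]
Comparing with~\eqref{eq:adj} identifies $I_\HKR(\ch(E,\phi))$, and the
first assertion completes the proof.
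\end{proof}

\begin{remark}
For $M$ a shift of $\cO_X$, the first assertion is a form of the
comparison of the two HKR maps on Hochschild homology due to
Markarian~\cite{Mar} and Ramadoss~\cite{RamRR}; see also~\cite{Gri}.
Through it, the known results become special cases of
Theorem~\ref{thm:main}.  The triple $(\cO_X,\cO_X,\cO_X)$ gives the
ring structure, $(S^{-1},\cO_X,\cO_X)$ the module structure, and
$(S^{-1},\cO_X,S)$ the Mukai pairing.
\end{remark}

\section{The sheaf-level conjecture}
\label{sec:conj}

In this section we decide when the correction in
Theorem~\ref{thm:general} can be omitted for the action of $HH^*(X)$
on Hochschild cohomology with arbitrary coefficients.

\subsection{}
Let $\mu\in HH^j(X)$ and $u=I^K\mu$.  Put $I'=\td_X^{1/2}\wedge I$.
Following~\cite[Section 5]{Cal}, consider two morphisms $A\ra A[j]$:
the contraction $e(u)$ with $u$, and
\[ e'(u)=I'\circ\Delta^*\mu\circ I'^{-1}. \]
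The conjecture~\cite[Conjecture 5.3]{Cal} is that $e'(u)=e(u)$ for all
$u$.  We write $u_y=1_A\otimes u:B\ra A[j]$, so that
$e(u)=u_y\circ(x+y)^*$.

\begin{proposition}
\label{prop:eprime}
We have $e'(u)=u_y\circ e^\lambda\circ z^*$.  The equality $e'(u)=e(u)$
holds if and only if $I^K(\nu\cdot\mu)=I^K\nu\wedge u$ for all
$E\in\D(X)$ and all $\nu\in HH(X,E)$.
\end{proposition}

\begin{proof}
Let $\eta'\in HH(X,A)$ be adjoint to $I'$, so that $I^K\eta'=\id_A$.
By naturality of the adjunction,
$\Delta_*e'(u)\circ\eta'=\eta'\cdot\mu$.  Applying $I^K$ and
using~\eqref{eq:bch} gives the formula.  For $v=I^K\nu$ we then have
$I^K(\nu\cdot\mu)=v\circ e'(u)$, while $v\wedge u=v\circ e(u)$.  Since
$v=\id_A$ is allowed, the equivalence follows.
\end{proof}

\subsection{}
As $e$ and $e'$ are linear in $u$, it is enough to consider homogeneous
classes.

\begin{theorem}
\label{thm:criterion}
Let $u\in H^p(X,\bigwedge^qT_X)$.  Then $e'(u)=e(u)$ if and only if
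$\at(T_X)^{2m}\cdot u=0$ in
$H^{p+2m}(X,\Omega_X^{2m}\otimes\bigwedge^qT_X)$ for all $m\geq1$.
\end{theorem}

\begin{proof}
In our notation the condition reads $u_y\circ\cL_{x^{2m}}=0$ for all
$m\geq1$.  Note that $u_y\circ\cL_x=0$ always holds, by naturality of
the Atiyah class.  Let $\chi(s)=s/(1-e^{-s})$.  We shall use that
\[ z=x+\chi(x)\cdot y+(\text{terms of degree}\geq2\text{ in }y),\qquad
\log\chi(s)=\frac s2-\sum_{m\geq1}\frac{B_{2m}s^{2m}}{2m\,(2m)!}, \]
where the Bernoulli numbers $B_{2m}$ are all non-zero.
\vspace{2mm}

\noindent{\em Step 1.}
Suppose that $e'(u)=e(u)$.  Extend both maps to $B$, linearly over the
first factor, and precompose with the substitution $y\mapsto y-x$.  This
gives
\[ u_y\bigl(e^{\lambda}f(x,z-x)\bigr)=u_y\bigl(f(x,y)\bigr). \]
Take $f$ of degree $q$ in $y$.  Terms of higher degree in $y$ are
killed by $u_y$, and $\lambda$ vanishes at $y=0$.  So $u_y$ is invariant
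under the automorphism $y\mapsto\chi(x)\cdot y$ of $B$.  This
automorphism is unipotent, with logarithm $\cL_{\log\chi(x)}$.
Therefore $u_y\circ\cL_{\log\chi(x)}=0$.  Separating the degrees in $x$
proves that the condition is necessary.
\vspace{2mm}

\noindent{\em Step 2.}
Assume from now on that the condition holds.  For a commutative algebra
$C$, an element $\psi\in\End_C(\fg)$ acts on $u$ to give a class
$u\circ L_\psi\in\Hom(A,C[p+q])$.  The elements for which this class
vanishes form a Lie subalgebra of $\End_C(\fg)$.  These subalgebras are
preserved by algebra maps $C\ra C'$.  For $C=A$, the subalgebra
contains $\rho_\fg(x)$ and all $\rho_\fg(x)^{2m}$ with $m\geq1$.

Let $\fh\subset U$ be the preimage under $\rho_\fg$ of the subalgebra
for $C=B$.  Applying the maps $P^*:A\ra B$, we see that $\fh$ is a Lie
subalgebra containing $P$ and $P^{2m}$ for all $P\in\fl$ and $m\geq1$.
By the definition of $\cL_\Psi$,
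\begin{equation}
\label{eq:kill}
u_y\circ\cL_\Psi=0\qquad\text{for all }\Psi\in\fh.
\end{equation}
Let $U^+$ be the span of the elements $P^{2m}$, $m\geq1$.  By the
Poincar\'e-Birkhoff-Witt theorem, $U^+$ is the subspace of the
augmentation ideal fixed by the antipode.  In particular it is
bigraded, and stable under derivations that preserve $\fl$.

We claim that $\fh$ also contains $[U,U]$.  This space is spanned by
the commutators $[Q,P^m]$ with $P,Q\in\fl$, and only odd $m\geq3$ needs
an argument.  Since $PQ+QP\in U^+$, the elements
\[ (\ad P)^{2i}[PQ+QP,\,P^{m-1-2i}]\quad(0\leq2i\leq m-3),
\qquad(\ad P)^mQ \]
lie in $\fh$.  Let $l$ and $r$ denote left and right multiplication by
$P$.  These elements are obtained by applying to $Q$ the forms
\[ (l-r)^{2i}(l+r)(r^{m-1-2i}-l^{m-1-2i}),\qquad(l-r)^m. \]
They are antisymmetric forms of degree $m$, vanishing along $l=r$ to the
distinct orders $1,3,\ldots,m$.  So they are a basis of the space of
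such forms, which has dimension $(m+1)/2$.  Hence
$[Q,P^m]=(r^m-l^m)Q$ lies in $\fh$.
\vspace{2mm}

\noindent{\em Step 3.}
We deduce two vanishing statements:
\begin{enumerate}
\item[(a)] $u_y\circ(\zeta_W+\tr\partial_yW)=0$ if $W\in\fl$ has degree
at least $2$ in $y$;
\item[(b)] $u_y\circ\tr c=0$ if $c\in U^+$ has degree at least $1$ in
$y$.
\end{enumerate}
For (a), write $W=\Psi\cdot y$, where $\Psi$ is a combination of words
containing $y$.  Replace each word $\Psi_1y\Psi_2$ by
$\Psi_1y\Psi_2-\Psi_2\Psi_1y$.  This does not change $\Psi\cdot y$,
because $[y,y]=0$.  Now $\Psi\in[U,U]\subset\fh$ and $\tr\Psi=0$, so
(a) follows from~\eqref{eq:L} and~\eqref{eq:kill}.  For (b),
apply~\eqref{eq:L} and~\eqref{eq:kill} to $\Psi=c$, and subtract (a)
for $W=c\cdot y$.
\vspace{2mm}

\noindent{\em Step 4.}
We now deform $z$ to $x+y$ by moving only the variable $y$.  The series
$\partial_yZ_t$ has constant term $1$, so we may define
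\[ W_t=(\partial_yZ_t)^{-1}\cdot\partial_tZ_t,\qquad
\nabla=\partial_t-\zeta_{W_t}. \]
Then $\nabla Z_t=0$, and consequently
\[ \partial_t(e^{\lambda_t}Z_t^*)
=(\zeta_{W_t}+\nabla\lambda_t)\circ e^{\lambda_t}Z_t^*. \]
By Proposition~\ref{prop:eprime}, it suffices to show that
$u_y\circ(\zeta_{W_t}+\nabla\lambda_t)=0$.

Differentiating $\nabla Z_t=0$ with respect to $y$ gives
$\nabla(\partial_yZ_t)=(\partial_yZ_t)(\partial_yW_t)$.  Hence
\[ \nabla\tr\log\partial_yZ_t=\tr\partial_yW_t. \]
The formula for the derivative of the exponential gives
$\partial_yz=\chi(z)\chi(y)^{-1}$, and $\log\chi=-2h$.  Thus
\[ \lambda_t-\tr\log\partial_yZ_t=\tr\bigl(h(tx)-h(ty)+h(tZ_t)\bigr). \]
As $h(s)+s/4$ is an even series, the right side is $-\frac t2\tr x$
plus the trace of a series in $U^+$.  Applying $\nabla$, we obtain
\[ \zeta_{W_t}+\nabla\lambda_t
=\zeta_{W_t}+\tr\partial_yW_t-\tfrac12\tr x+\tr c_t \]
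for some series $c_t$ in $U^+$.

The series $W_t$ vanishes at $y=0$, so no term of this operator lowers
the degree in $y$.  The terms which raise it are killed by $u_y$, by
(a) and (b).  It remains to consider the terms which preserve it.  The
left side shows that there is no scalar term of this kind, because
$\lambda_t$, and hence $\nabla\lambda_t$, vanishes at $y=0$.  The part
of $W_t$ linear in $y$ is $\Psi\cdot y$, where
$\Psi=\partial_t\log\chi(tx)$.  This is a combination of $x$ and of the
$x^{2m}$ with $m\geq1$.  So the remaining term is $\cL_\Psi$, which is
killed by $u_y$.
\end{proof}

\begin{corollary}
\label{cor:examples}
The sheaf-level conjecture
\begin{enumerate}
\item holds for all $u\in H^p(X,\bigwedge^qT_X)$ with $q\leq1$, and so
for all curves;
\item holds for a compact surface if and only if it is not a K3
surface;
\item holds for a compact K\"ahler manifold with trivial canonical
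bundle if and only if it has a finite \'etale cover by a complex torus.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The case $q=0$ is trivial.  For $q=1$ we have
$\at(T_X)^{2m}\cdot u=\at(T_X)^{2m-1}\cdot(\at(T_X)\cdot u)=0$.

(2) Only $m=1$, $q=2$, $p=0$ has to be examined.  Endomorphisms act on
$\bigwedge^2T_X$ by their trace, so the obstruction is
$2\ch_2(T_X)\,u\in H^2(X,\cO_X)$.  By Serre duality it is non-zero if
and only if $\int_X\ch_2(T_X)\neq0$ and $su\neq0$ for some
$s\in H^0(X,\omega)$.  Since $su$ is constant, such $s$ and $u$ exist
exactly when $\omega$ is trivial, and then $\ch_2=-c_2$.  The surfaces
with trivial canonical bundle are K3 surfaces, tori and primary Kodaira
surfaces, with $c_2=24$, $0$ and $0$ respectively~\cite{BHPV}.

(3) For a generator $u$ of $H^0(X,\bigwedge^nT_X)$, the first
obstruction is $-2c_2(X)\in H^2(X,\Omega_X^2)$.  It is a consequence of
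Yau's theorem that a compact K\"ahler manifold with $c_1=0$ and
$c_2\cdot H^{n-2}=0$, for a K\"ahler class $H$, has a finite \'etale
cover by a torus~\cite[Chapter IV]{Kob}.  Conversely, if $X$ has such a
cover then $\at(T_X)=0$.
\end{proof}

In particular, the hypothesis of Theorem~\ref{thm:main} cannot be
dropped.  On a K3 surface $J_{\cO_X,F}=I^K$ for every $F$,
by~\eqref{eq:modular}.  So by Proposition~\ref{prop:eprime} the
conclusion of that theorem fails for the triple $(\cO_X,\cO_X,A)$, up
to shifts.  The summands $\cO_X$ and $S$ of $A$ are abelian, so it
fails for $(\cO_X,\cO_X,\Omega_X^1)$.

\subsection{}
Finally, we show that the failure is not caused by a poor choice of
$I'$.  Let $t^{\deg}$ be the endomorphism of $A$ which is $t^q$ on
$\Omega_X^q[q]$.

\begin{proposition}
\label{prop:norepair}
Let $n\geq2$ and $u=I^K\mu\in H^p(X,\bigwedge^2T_X)$.  Then
\[ \tr_A\bigl(t^{\deg}e'(u)\bigr)
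=-\frac1{12}\,t(1-t)^{n-2}\,u(\ch_2(T_X))
\quad\text{in }H^{p+2}(X,\cO_X)[t]. \]
If $u(\ch_2(T_X))\neq0$, then no isomorphism
$\Delta^*\cO_\Delta\cong A$ in $\D(X)$ carries $\Delta^*\mu$ to $e(u)$.
If moreover $n=2$, then no isomorphism carries it to the contraction
with any polyvector class.
\end{proposition}

The hypothesis holds for all the counterexamples in
Corollary~\ref{cor:examples}: take for $u$ the class
$H^{n-2}\in H^{n-2}(X,\Omega_X^{n-2})\cong H^{n-2}(X,\bigwedge^2T_X)$.

\begin{proof}
Since $u_y\circ\cL_x=0$, we may substitute $e^{-x/2}\cdot y$ for $y$ in
the formula of Proposition~\ref{prop:eprime}.  This replaces $z$ by
\[ \log(e^{x/2}e^ye^{x/2})
=x+y-\tfrac1{24}[x,[x,y]]+\tfrac1{12}[y,[y,x]]+\cdots. \]
It does not affect the lowest term of
$\lambda=-\frac1{24}\tr(xy)+\cdots$.  Hence $e'(u)$ is the sum of
$e(u)$, which lowers the form degree by two, of terms which raise it,
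and of the degree-preserving operator
\[ N=u_y\Bigl(\bigl(\tfrac1{12}[y,[y,x]]^i-\tfrac1{24}\tr(xy)\,y^i\bigr)
\partial_i-\tfrac1{24}[x,[x,y]]^iy^j\,\partial_i\partial_j\Bigr), \]
where $\partial_i=\partial/\partial x^i$.

Suppose that $m^{i_1\cdots i_r}$ is homogeneous of degree $r$ in $x$.
Then
\[ \tr_A\bigl(t^{\deg}\,m^{i_1\cdots i_r}\partial_{i_1}\cdots\partial_{i_r}\bigr)
=t^r(1-t)^{n-r}\,\partial_{i_1}\cdots\partial_{i_r}m^{i_1\cdots i_r}. \]
For $r=0$ this is $\tr_At^{\deg}=(1-t)^n$.  The general case follows by
induction, since cyclicity of the trace gives
$(1-t)\tr_A(t^{\deg}x^iM_i)=t\tr_A(t^{\deg}[M_i,x^i])$ for any
operators $M_i$.

Let $K=\tr(y^2)=-2\ch_2(T_X)$.  The coefficient of first order in $N$
contracts to $\frac1{12}K-\frac1{24}K=\frac1{24}K$.  The coefficient of
second order contracts to
$-\frac1{24}\partial_i[y,[x,y]]^i=\frac1{24}K$.  Therefore
\[ \tr_A(t^{\deg}N)
=\tfrac1{24}\bigl(t(1-t)^{n-1}+t^2(1-t)^{n-2}\bigr)u(K), \]
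which is the stated formula.

Now suppose that $\Phi\circ e'(u)=e(u)\circ\Phi$ for an automorphism
$\Phi$ of $A$.  Negative Ext groups between sheaves vanish, so
$\Phi=\Phi_0+\Phi_1+\cdots$, where $\Phi_i$ raises the form degree by
$i$ and $\Phi_0$ is invertible.  The components of degree $-2$ and $0$
of the equation give
\[ \Phi_0e(u)=e(u)\Phi_0,\qquad N=[e(u),\Phi_0^{-1}\Phi_2]. \]
The operator $(-1)^{\deg}$ commutes with both terms of this commutator.
Thus $\tr_A((-1)^{\deg}N)=0$, and the formula at $t=-1$ forces
$u(\ch_2(T_X))=0$.

If $n=2$, the formula at $t=1$ shows that $\Delta^*\mu$ has non-zero
trace.  On the other hand, every contraction operator has trace zero,
because its degree-preserving part is scalar and $\tr_A(1)=0$.
\end{proof}

\begin{remark}
Calaque, Rossi and Van den Bergh~\cite[Theorem 1.1]{CRV} prove a
compatibility with contraction at the level of sheaves, for every $X$.
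There is no conflict with our results, since they work in the derived
category of sheaves of {\em vector spaces}.  In that category the
Atiyah class of a vector bundle becomes zero, as the jet sequence
splits $k$-linearly.  Theorem~\ref{thm:criterion} gives the exact
obstruction to the $\cO_X$-linear statement.
\end{remark}

\end{document}
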